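\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Teich}{Teich}

\begin{document}

\title[Asymptoticity of grafting and Teichm\"uller rays]{A length--area proof of the asymptoticity of grafting and Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem that every grafting ray is strongly asymptotic to a Teichm\"uller ray. We collapse the hyperbolic part of the grafted surface and apply the length--area method to the collapsing map, so no almost-conformal homeomorphism between the rays has to be built. The Teichm\"uller ray is found from Strebel's theorem by a degree argument, which replaces the existence theorem for half-plane differentials.
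\end{abstract}

\maketitle

\section{Introduction}

A point of Teichm\"uller space $\T_g$, $g\ge2$, and a measured lamination $\lambda$ determine two rays. The grafting ray inserts ever wider Euclidean regions into the hyperbolic surface along $\lambda$. The Teichm\"uller ray stretches the flat surface whose vertical foliation is $\lambda$. Write $\gr_{t\lambda}X$ for the first, and $\Teich_{s\lambda}Y$ for the second with its unit speed parametrization. Our purpose is to give a simple proof of the main theorem of \cite{Gup2}.

\begin{thm}[Asymptoticity]\label{thm:main}
For every $X\in\T_g$ and $\lambda\in\mathcal{ML}$ there is $Y\in\T_g$ such that
\[
d_\T\big(\gr_{e^{2s}\lambda}X,\ \Teich_{s\lambda}Y\big)\to0\qquad\text{as }s\to\infty .
\]
\end{thm}

Earlier comparisons of the two rays are due to D\'iaz--Kim \cite{DK} and Choi--Dumas--Rafi \cite{CDR}. Gupta proved the theorem for arational laminations and multicurves in \cite{Gup1}, and in general in \cite{Gup2}. Saleel \cite{Sal} has adapted the method to maximal uniquely ergodic laminations on punctured surfaces. These proofs assemble maps of small dilatation from pieces, using a train-track decomposition and quasiconformal extension lemmas. The general case also needs the existence of half-plane differentials with prescribed local data \cite{Gup3}, for which Gupta and Wolf \cite{GW} later developed a harmonic map approach. We use none of these results.

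We do keep Gupta's plan of finding a Teichm\"uller ray with the same conformal limit as the grafting ray. Collapsing the hyperbolic part of $\gr_{t\lambda}X$ onto a graph gives maps $c_t:\gr_{t\lambda}X\to Y_t$ to the surfaces of a Teichm\"uller ray, and a map $c_\infty:X_\infty\to Y_\infty$ between the limits (\S3, \S5). The graph can be chosen in many ways.

\begin{prop}[Conformal limits]\label{prop:match}
For a suitable choice, $c_\infty$ is properly homotopic to a conformal homeomorphism.
\end{prop}

Two observations make the proof short. The first is that Kerckhoff's formula bounds the Teichm\"uller distance by an energy of any Lipschitz map in the right homotopy class. The map need not be injective, and may have large distortion on a set that contributes little energy. Thus $c_t$ itself will do, after a change on a region of bounded size. For the same reason we need only the conformal type of the limit, with no control of coordinates at its punctures. The second is that replacing the cylinders of a Strebel differential by fixed flat ends moves each point of Teichm\"uller space a bounded distance. This operation is therefore onto, which gives Proposition \ref{prop:match}.

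Several other ingredients come from earlier work. Collapsing along horocycles goes back to Thurston \cite{Thu}, and is applied to grafting in \cite{Gup1}. Collapsing onto the cut locus is the deflation of Calderon--Farre \cite{CF}, studied for grafted surfaces by Monti \cite{Mon}. Energies of collapsing maps were used by Tanigawa \cite{Tan}. Our treatment of a sequence of quadratic differentials that may lose mass is in the spirit of Strebel's frame mapping theorem \cite{Str76}. For pairs of Teichm\"uller rays, the role of the limit surfaces is studied in \cite{Ama,HLMQ}, and Kerckhoff's formula is applied in \cite{LQ}.

\medskip
\textbf{Outline of paper.} The classical results we need are stated in \S2. We construct the collapsing maps in \S3, prove two lemmas on energy in \S4, and describe the limits in \S5. The proof is summarized in \S6 and carried out in \S7. The Appendix checks a continuity property of Strebel's decomposition.

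\section{Preliminaries}

If $\lambda=0$ both rays are constant and $Y=X$ works. We fix $X$ and $\lambda\neq0$, and put $X_t=\gr_{t\lambda}X$.

\subsection{Teichm\"uller rays}
A nonzero holomorphic quadratic differential $q$ on $Y$ is the same as a half-translation structure whose cone angles are at least $2\pi$. Let $Y_t$ be obtained by multiplying horizontal lengths by $t$. If the vertical foliation of $q$ corresponds to $\lambda$ under straightening of leaves \cite{Lev}, then $\Teich_{s\lambda}Y=Y_{e^{2s}}$. So we must find such a $Y$ with $d_\T(X_t,Y_t)\to0$. For any quadratic differential we write $\|\phi\|=\int|\phi|$.

\subsection{Extremal length}
For an essential simple closed curve $\gamma$,
\[
\Ext_Y(\gamma)=\sup_\rho\frac{\ell_\rho(\gamma)^2}{\area(\rho)},
\]
where $\rho$ ranges over Borel conformal metrics and $\ell_\rho(\gamma)$ is the infimum of lengths in the free homotopy class. By the theorem of Jenkins and Strebel \cite{Str84}, the supremum is attained by $|\phi|^{1/2}$ for some holomorphic $\phi$ with $\|\phi\|=1$. Kerckhoff's formula \cite{Ker} states that
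\begin{equation}\label{eq:ker}
e^{2d_\T(Z,Y)}=\sup_\gamma\frac{\Ext_Y(\gamma)}{\Ext_Z(\gamma)} .
\end{equation}

\subsection{Strebel's theorem}

\begin{thm}[{\cite[\S23]{Str84}}]\label{thm:strebel}
Let $R$ be a connected Riemann surface of finite type with punctures $p_1,\dots,p_m$, where $m\ge1$ and $\chi(R)<0$. Let $L_1,\dots,L_m>0$. In exactly one way, $R$ is obtained by attaching half-infinite Euclidean cylinders $A_i$ of circumference $L_i$, with $A_i$ surrounding $p_i$, isometrically to a finite metric graph $\Gamma_R$ whose vertices have valence at least three.

Identify the interior of $A_i$ with $\D\setminus\{0\}$. The resulting maps $e_i:\D\to R\cup\{p_1,\dots,p_m\}$ are, up to rotations, the unique maximizers of $\sum L_i^2\log|e_i'(0)|$ among univalent maps with disjoint images and $e_i(0)=p_i$. Derivatives are taken in any fixed coordinates at the $p_i$.
\end{thm}

\subsection{Grafting}
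The lamination $\lambda$ has zero area, and its isolated leaves are closed. The metric completion $P$ of $X\setminus\lambda$ is a hyperbolic surface of finite area with geodesic boundary and finitely many spikes \cite{CB}.

We use Mess's description of grafting \cite{Mes}, \cite[Chapters 3--4]{BB}. Lift $\lambda$ to $\mathbb H^2\subset\mathbb R^{2,1}$, choose $p_0$ off the lift, and let $v$ be the unit normal to a leaf, pointing away from $p_0$. Put
\[
\tau(p)=\int_{[p_0,p]}v\,d\lambda .
\]
On a leaf carrying an atom, $\tau(p)$ ranges over the segment between its one-sided limits. The points $p+t\tau(p)$ form a spacelike $C^1$ surface, invariant under an affine action of $\pi_1X$. The quotient is $X_t$ with its Thurston metric, marked by the projection $p+t\tau(p)\mapsto p$.

Thus $X_t$ contains a copy of $P$, and each closed leaf is replaced by a flat cylinder. Let $E_t$ be the complement in $X_t$ of the interior of $P$. It is the preimage of $\lambda$.

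\section{Geometry of grafted surfaces}

\subsection{Collapsing the spikes}
Cut each spike of $P$ far out along a horocyclic arc, and let $C\subset P$ be the compact surface that remains. From now on the \emph{spikes} are the pieces cut off. They are foliated by horocyclic arcs.

Let $W_t$ be obtained from $X_t$ by deleting the interior of $C$ and collapsing each of these arcs to a point. The horocyclic sides of $C$ become points of $\partial W_t$, called \emph{corners}. Each spike becomes an infinite ray issuing from a corner, called a \emph{prong}. The prongs are simple and pairwise disjoint.

\begin{lem}\label{lem:W}
$W_t$ is a half-translation surface whose boundary and prongs are vertical. It has angle $2\pi$ at each corner and no other singularities, and it is the horizontal stretch of $W_1$ by $t$. The quotient map to $W_t$ does not increase lengths, and it pushes the area measure of $E_t$ forward to the flat area measure.
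\end{lem}

\begin{proof}
A point or horocyclic arc of $X_t\setminus C$ has a neighbourhood that meets $P$ only in spikes. Project and lift it to $\mathbb H^2$, and fill each spike that crosses it with geodesics running to the tip. Together with the leaves of $\lambda$, these form a family of disjoint geodesics. Its tangent field is Lipschitz, and its orthogonal trajectories are the level curves of a function $y$ that is arclength on each geodesic. This is the horocyclic foliation of \cite{Thu}.

Parametrize the curve $y=0$ by $x=$ hyperbolic length plus transverse measure, so that an atom takes up an interval of parameters. Write $b(x)\,dx$ for the transverse measure. Let $p(x,y)$ be the point at height $y$ on the geodesic labelled $x$, and let $v(x)$ be the unit normal to that geodesic in the direction of increasing $x$. Almost everywhere,
\[
\partial_xp=a(x,y)\,v(x)\quad(a\ge0),\qquad \partial_x\tau=b(x)\,v(x),\qquad\partial_y\tau=0,
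\]
and $\partial_yp$ is a unit vector orthogonal to $v$. So $(x,y)$ are bi-Lipschitz coordinates on a \emph{box} in $X_t$, in which the metric is
\begin{equation}\label{eq:metric}
(a+tb)^2dx^2+dy^2 .
\end{equation}
Off $E_t$ we have $b=0$. On $E_t$ we have $a=0$ almost everywhere, because $\lambda$ has zero area.

Put $u=t\int b\,dx$. The fibres of $(u,y)$ are the horocyclic arcs and single points, so $(u,y)$ is a chart on $W_t$. Two such charts differ by $z\mapsto\pm z+c$. The same construction gives one-sided boxes along the geodesic sides of $C$. A box straddling a horocyclic side gives a rectangle with a vertical slit ending at the corner. Finally, by \eqref{eq:metric} the map $(u,y)$ does not increase lengths, and it sends the area $tb\,dx\,dy$ of $E_t$ to $du\,dy$.
\end{proof}

\subsection{Closing up}
The boundary $\partial W_t$ is a union of metric circles that does not depend on $t$, and we call it $\partial W$. It is also the boundary of the surface $\bar C$ obtained by collapsing the horocyclic sides of $C$.

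\begin{defn}
A \emph{gluing} is a map $r:\bar C\to\Gamma$ onto a finite metric graph such that
\begin{enumerate}
\item $\bar C$ is the mapping cylinder of $r|_{\partial W}$, with projection $r$;
\item $r|_{\partial W}$ is a piecewise isometry;
\item every vertex of valence one is the image of a corner.
\end{enumerate}
\end{defn}

\textbf{Example.} The cut locus of $\partial P$ is a spine of $P$. It is a finite graph with vertices of valence at least three, together with a ray bisecting each spike (see \cite[\S5]{CF}). Each edge faces two arcs of $\partial P$. Reflection in the edge exchanges these arcs, so they have equal length, and we assign this length to the edge. In a spike, the reflection exchanges the ends of each horocyclic arc. Since the spikes were cut far out, truncating the rays there gives the \emph{cut locus gluing}.

\medskip
Given a gluing, let $Y_t=W_t\cup_r\Gamma$. This is a closed half-translation surface. Its cone points lie in $\Gamma$, and by (3) its cone angles are at least $2\pi$. The quotient map of Lemma \ref{lem:W} and the map $r$ define the \emph{collapsing map}
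\[
c_t:X_t\to Y_t .
\]
Its fibres are points and finite trees, so it is homotopic to a homeomorphism, and we use it to mark $Y_t$. The homeomorphism $p+\tau(p)\mapsto p+t\tau(p)$ from $X_1$ to $X_t$ covers the horizontal stretch $Y_1\to Y_t$, so the markings are consistent.

The map $c_1$ takes the leaves of $E_1$ outside $\partial P$ onto the vertical leaves that miss $\Gamma$, and it preserves transverse measure. Hence the vertical foliation of $Y_1$ straightens to $\lambda$. Thus, for every gluing, $Y_t$ is the Teichm\"uller ray determined by $(Y_1,\lambda)$.

\section{A length--area toolkit}

Let $h$ be a map between Riemann surfaces that is locally Lipschitz in holomorphic coordinates, and let $\phi$ be a holomorphic quadratic differential on the target. In such coordinates put
\[
|Dh|_\phi(z)=|\phi(h(z))|^{1/2}\limsup_{z'\to z}\frac{|h(z')-h(z)|}{|z'-z|},
\qquad
\E_\phi(h)=\int|Dh|_\phi^2\,dA .
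\]
Then $|Dh|_\phi\,|dz|$ is a Borel conformal metric on the domain, of area $\E_\phi(h)$. The length of a rectifiable curve in this metric is at least the $\phi$-length of its image. The \emph{energy} $\E_\phi(h)$ can be computed using any continuous conformal metric on the domain. For the identity map it is $\|\phi\|$.

\begin{lem}\label{lem:la}
Given $Z,Y\in\T_g$, there is a holomorphic $\phi$ on $Y$ with $\|\phi\|=1$ such that
\[
e^{2d_\T(Z,Y)}\le\E_\phi(h)
\]
for every Lipschitz map $h:Z\to Y$ that respects the markings up to homotopy.
\end{lem}

\begin{proof}
Let $\phi_\gamma$ be the unit norm differential realizing $\Ext_Y(\gamma)$. Testing $\Ext_Z(\gamma)$ with the metric $|Dh|_{\phi_\gamma}|dz|$ gives $\Ext_Z(\gamma)\ge\Ext_Y(\gamma)/\E_{\phi_\gamma}(h)$. Take curves approaching the supremum in \eqref{eq:ker}, and let $\phi$ be a subsequential limit of their differentials.
\end{proof}

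Now let $R$ be a Riemann surface of finite type, possibly disconnected. Near each puncture fix a coordinate $w$, defined on a neighbourhood of $\Delta_1$, where $\Delta_\delta=\{0<|w|\le\delta\}$. Put $\psi=dw^2/4w=(d\sqrt w)^2$, which is integrable on $\Delta_1$.

\begin{lem}[Interpolation]\label{lem:interp}
Let $f:R\to R$ be properly homotopic to the identity. Suppose that near each puncture $f$ is locally Lipschitz and has finite $\psi$-energy. Let $\phi$ be an integrable holomorphic quadratic differential on $R$, and let $\epsilon>0$. Then a compactly supported homotopy changes $f$ to a locally Lipschitz map $h$ with $\E_\phi(h)\le\|\phi\|+\epsilon$.
\end{lem}

\begin{proof}
The idea is to pass from $f$ to the identity very close to the punctures, where $\phi$-distances are small. Since $\phi$ has at most simple poles, $|\phi|\le K|\psi|$ on each $\Delta_1$ for some $K$. Let $0<\eta<1$. Choose $\delta$ so small that, at each puncture, the given homotopy keeps $\Delta_{4\delta}$ inside $\{|w|<\eta\}$, and both $f$ and the identity have $\psi$-energy less than $\eta$ on $\Delta_{4\delta}$.

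Let $N=\{2\delta\le|w|\le3\delta\}$. Running the homotopy for a time that varies across $N$ changes $f$ to a map $h_0$ that equals $f$ on each $\Delta_{2\delta}$ and is the identity outside the discs $\Delta_{3\delta}$. After a small perturbation in $N$, it is locally Lipschitz.

For $0<s<1$, let $\sigma$ equal $s$ on $N$, equal $1$ for $|w|\le\delta$ and $|w|\ge4\delta$, and be linear in $|w|$ in between. Then $\int|\nabla\sigma|^2\le16\pi$. Define $h=\sigma^2h_0$ on each $\Delta_{4\delta}$, multiplying in the coordinate $w$, and $h=h_0$ elsewhere. This is another compactly supported homotopy. Locally $\sqrt h=\sigma\sqrt{h_0}$, so
\[
|Dh|_\psi\le\sigma|Dh_0|_\psi+\sqrt\eta\,|\nabla\sigma| ,
\]
and therefore
\[
\E_\psi(h|_{\Delta_{4\delta}})\le2s^2\,\E_\psi(h_0|_N)+4\eta+32\pi\eta .
\]
For small $s$ this is less than $110\eta$. Outside these discs $h$ is the identity. With $m$ punctures we get $\E_\phi(h)\le\|\phi\|+110\,mK\eta$. Take $\eta$ small.
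\end{proof}

\section{Conformal limits}

\subsection{Definition}
As in \cite{Gup2}, form $X_\infty$ by attaching a Euclidean half-plane to each boundary line of $P$, and a half-infinite cylinder to each boundary circle. Applying the operations of \S3 to $X_\infty$ gives a flat surface $W_\infty$ with boundary $\partial W$. For each gluing it also gives a map
\[
c_\infty:X_\infty\to Y_\infty=W_\infty\cup_r\Gamma ,
\]
which is properly homotopic to a homeomorphism.

Let $G=c_\infty(P)$ be the union of $\Gamma$ and the prongs. Then $Y_\infty$ is $G$ with the same half-planes and cylinders attached. The map $c_\infty$ identifies $X_\infty\setminus P$ with $Y_\infty\setminus G$, and is locally $1$-Lipschitz outside $C$.

The surfaces $X_\infty$ and $Y_\infty$ may be disconnected. They are complete and have at most quadratic area growth, so their ends are conformally punctures. Each component of $W_\infty$ is a punctured disc bounded by one circle of $\partial W$.

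\subsection{Convergence}
Fix a gluing. For $T\ge2$, let $G_T$ consist of $\Gamma$ and the points at distance less than $T$ along the prongs. Let $\Omega_T\subset Y_\infty$ be the union of the horizontal segments of length less than $T$ issuing from $G_T$. These relatively compact open sets exhaust $Y_\infty$, and they contain the $1$-neighbourhood of $\Gamma$. Put $Q_T=c_\infty^{-1}(\Omega_T)$.

The closure of $G_T$ embeds in $Y_1$, where it has an embedded horizontal collar. In $Y_t$ this collar is $t$ times as wide. So for large $t$ there is a locally isometric embedding
\[
\iota_t:\Omega_T\to Y_t
\]
that is the identity on $G_T$. These embeddings are compatible as $T$ varies.

\begin{lem}\label{lem:pi}
Fix $T$ and put $U_t=c_t^{-1}(\iota_t\Omega_T)$. For large $t$ there is a locally $1$-Lipschitz map $\pi_t:U_t\to Q_T$ with $\iota_t\circ c_\infty\circ\pi_t=c_t$. There is a set $B_t\subset U_t$ with $\area(B_t)\to0$ such that $\pi_t$ pushes the area measure of $U_t\setminus B_t$ forward to that of $Q_T$.
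\end{lem}

\begin{proof}
The set $P_T=P\cap Q_T$ is the preimage of $G_T$ under both $c_t$ and $c_\infty$. Let $\pi_t$ be the identity on $P_T$. On $U_t\setminus P_T$ let $\pi_t=c_\infty^{-1}\circ\iota_t^{-1}\circ c_t$, which makes sense because $c_\infty$ is injective over $Y_\infty\setminus G$.

Just outside a geodesic side of $P_T$, this map is the chart $(u,y)$ of a one-sided box, with values in the half-plane or cylinder attached to that side. So the two definitions fit together. By Lemma \ref{lem:W}, $\pi_t$ is locally $1$-Lipschitz and has the stated effect on area, with $B_t=(U_t\cap P)\setminus P_T$.

Let $T'>T$. Once $\iota_t$ is injective on $\Omega_{T'}$, the set $B_t$ lies in $P\setminus P_{T'}$. The area of $P\setminus P_{T'}$ tends to zero as $T'\to\infty$.
\end{proof}

Stretching does not shorten curves, so the systole of $Y_t$ is bounded below for $t\ge1$. Hence there is $\delta_0>0$ such that, for all $1\le t\le\infty$, each point $z\in Y_t$ at distance at least $1$ from $\Gamma$ is the centre of an embedded Euclidean disc $D$ of radius $\delta_0$. Let $q_t$ be the differential defining $Y_t$. For $\phi$ holomorphic on $D$, the mean value inequality gives
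\begin{equation}\label{eq:mv}
|\phi/q_t|(z)\le\frac1{\pi\delta_0^2}\int_D|\phi| .
\end{equation}

\section{Strategy of the proof}

In Step 1 we prove Proposition \ref{prop:match}, which fixes the gluing and hence the Teichm\"uller ray. In Step 2 we pass to a limit $\phi$ of the differentials given by Lemma \ref{lem:la}, and adjust $c_\infty$ to have $\phi$-energy close to $\|\phi\|$. In Step 3 we make the same adjustment to $c_t$. The adjusted region then contributes energy about $\|\phi\|$, the remaining Euclidean part about $1-\|\phi\|$, and the remaining spikes almost nothing.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Step 1: The Teichm\"uller ray}

\begin{proof}[Proof of Proposition \ref{prop:match}]
A gluing can be chosen separately on each component of $\bar C$. Fix a component $\bar C_0$, and let $S$ be the corresponding component of $X_\infty$.

If $\chi(S)\ge0$, use the cut locus gluing. Then $S$ and its image are both $\mathbb C$ or both $\mathbb C^*$, and any orientation-preserving homeomorphism between them is properly homotopic to a conformal one.

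Suppose $\chi(S)<0$. Let $D_1,\dots,D_m$ be the components of $W_\infty$ adjacent to $\bar C_0$, and let $L_i$ be the length of $\partial D_i$. Let $A_i$ be the half-infinite cylinder of circumference $L_i$. Fix a piecewise smooth quasiconformal homeomorphism
\[
\beta_i:A_i\to D_i
\]
that is an isometry on the boundary. To get one, take it piecewise linear near the boundary and conformal near the puncture, and extend over the compact annulus in between. Let $\nu_i$ be its Beltrami coefficient, and let $k=\max_i\|\nu_i\|_\infty<1$.

Let $\T(S)$ be the Teichm\"uller space of the punctured surface $S$. For $R\in\T(S)$, Theorem \ref{thm:strebel} gives $R=\Gamma_R\cup\bigcup A_i$, with each $A_i$ placed up to a rotation. Since $\T(S)$ is contractible, we can choose a tangent direction at each puncture continuously in $R$. We use these directions to fix the rotations.

Let $\mu_R$ be the Beltrami coefficient on $R$ that equals $\nu_i$ on $A_i$. For $0\le s\le1$, let $\Psi_s(R)\in\T(S)$ be the deformation of $R$ by $s\mu_R$. This is continuous in $(s,R)$ by Lemma \ref{lem:cont}, the map $\Psi_0$ is the identity, and
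\[
d_\T(\Psi_s(R),R)\le d_0:=\tfrac12\log\frac{1+k}{1-k}.
\]
By Teichm\"uller's theorem, the closed ball of radius $d_0+1$ about $S$ is a topological ball. No $\Psi_s$ sends a point of its boundary to $S$. By homotopy invariance of degree, $\Psi_1(R)=S$ for some $R$. (If $\T(S)$ is a point, this is immediate.)

The $\beta_i$ are isometric on the boundary, so we may attach the $D_i$ to $\Gamma_R$ in place of the $A_i$. This gives a flat surface $R'=\Gamma_R\cup\bigcup D_i$. The $\beta_i$ combine to a homeomorphism $R\to R'$ with Beltrami coefficient $\mu_R$. It is quasiconformal because the edges of $\Gamma_R$ are removable. Thus $\Psi_1(R)=S$ gives a conformal homeomorphism $\theta:S\to R'$ that respects the labels of the ends.

It remains to match the markings. Let $M$ be the mapping cylinder of $\bigsqcup\partial D_i\to\Gamma_R$. The collapses
\[
S\to\bar C_0\cup\textstyle\bigcup D_i\qquad\text{and}\qquad M\cup\bigcup D_i\to R'
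\]
are properly homotopic to homeomorphisms. Hence $\theta$ is properly homotopic to their composition with a homeomorphism $\bar C_0\cup\bigcup D_i\to M\cup\bigcup D_i$. This homeomorphism preserves the orientation and each end, so after an isotopy it is the identity on the punctured discs $D_i$. It then identifies $\bar C_0$ with $M$.

The projection $\bar C_0=M\to\Gamma_R$ is a gluing, since $\Gamma_R$ has no vertex of valence one. For this gluing, $c_\infty|_S$ is properly homotopic to $\theta$.
\end{proof}

Fix this gluing, and let $\theta:X_\infty\to Y_\infty$ be the conformal homeomorphism properly homotopic to $c_\infty$. We show that $d_\T(X_t,Y_t)\to0$. It suffices to show that every sequence $t_n\to\infty$ has a subsequence along which this holds. We write the subscript $n$ for $t_n$.

\subsection{Step 2: Adjusting the map $c_\infty$}
Let $\phi_n$ be the unit norm differential on $Y_n$ given by Lemma \ref{lem:la} for the pair $(X_n,Y_n)$. On each $\Omega_T$, the pullbacks $\iota_n^*\phi_n$ are eventually defined and have norm at most $1$. After passing to a subsequence, they converge locally uniformly on $Y_\infty$ to a holomorphic $\phi$ with $\|\phi\|\le1$. It may be that $\phi=0$.

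The map $c_\infty$ has finite $\psi$-energy near each puncture. Indeed, it is a conformal embedding off $P$, and $\psi$ is integrable. On the spikes, which have finite area, $c_\infty$ is $1$-Lipschitz, and $|\psi/q_\infty|$ is bounded near the puncture by \eqref{eq:mv}.

Fix $\epsilon>0$ and apply Lemma \ref{lem:interp} to $f=c_\infty\circ\theta^{-1}$. Precomposing the result with $\theta$ gives a locally Lipschitz map $h:X_\infty\to Y_\infty$, joined to $c_\infty$ by a compactly supported homotopy, with
\begin{equation}\label{eq:h}
\E_\phi(h)\le\|\phi\|+\epsilon .
\end{equation}

\subsection{Step 3: The energy estimate}
Choose $T$ so large that this homotopy is supported in a compact subset of $Q_T$ and keeps that subset inside $\Omega_T$. Enlarge $T$ so that also
\begin{equation}\label{eq:T}
\int_{\Omega_T}|\phi|\ge\|\phi\|-\epsilon,\qquad\area(P\setminus Q_T)\le\pi\delta_0^2\,\epsilon .
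\end{equation}
For large $n$, define $h_n:X_n\to Y_n$ by
\[
h_n=\iota_n\circ h\circ\pi_n\ \text{ on }U_n,\qquad h_n=c_n\ \text{ elsewhere.}
\]
By Lemma \ref{lem:pi}, the two formulas agree outside a compact subset of $U_n$. So $h_n$ is Lipschitz. The homotopy from $c_\infty$ to $h$ transfers by the same formula to a homotopy from $c_n$ to $h_n$, so $h_n$ respects the markings. We estimate its $\phi_n$-energy on three sets.

\smallskip
\emph{On $U_n$.} Since $\pi_n$ is locally $1$-Lipschitz, $|Dh_n|_{\phi_n}\le|Dh|_{\iota_n^*\phi_n}\circ\pi_n$. On $Q_T$ the functions $|Dh|_{\iota_n^*\phi_n}$ are uniformly bounded and converge uniformly to $|Dh|_\phi$. By Lemma \ref{lem:pi} and \eqref{eq:h}, the energy on $U_n$ is at most
\[
\E_\phi(h|_{Q_T})+o(1)\le\|\phi\|+\epsilon+o(1).
\]

\emph{On $E_n\setminus U_n$.} Outside $U_n$ we have $|Dh_n|_{\phi_n}^2\le|\phi_n/q_n|\circ c_n$, because $c_n$ is locally $1$-Lipschitz there. By Lemma \ref{lem:W} and \eqref{eq:T}, the energy on $E_n\setminus U_n$ is at most
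\[
\int_{Y_n\setminus\iota_n\Omega_T}|\phi_n|=1-\int_{\Omega_T}|\phi|+o(1)\le1-\|\phi\|+\epsilon+o(1).
\]

\emph{On $P\setminus U_n$.} This set lies in $P\setminus Q_T$, and $c_n$ maps it to points at distance at least $1$ from $\Gamma$. By \eqref{eq:mv} and \eqref{eq:T}, its energy is at most $\epsilon$.

\smallskip
These three sets cover $X_n$. Adding the estimates and using Lemma \ref{lem:la} gives
\[
\limsup_{n\to\infty}e^{2d_\T(X_n,Y_n)}\le\limsup_{n\to\infty}\E_{\phi_n}(h_n)\le1+3\epsilon .
\]
The subsequence did not depend on $\epsilon$, so $d_\T(X_n,Y_n)\to0$. Taking $Y=Y_1$ and $t=e^{2s}$ proves Theorem \ref{thm:main}. \qed

\appendix

\section{Continuity of Strebel's decomposition}

Continuous dependence of Strebel differentials on the surface is well known. We derive the form used in \S7.1 from the extremal property in Theorem \ref{thm:strebel}.

\begin{lem}\label{lem:cont}
The map $(s,R)\mapsto\Psi_s(R)$ is continuous.
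\end{lem}

\begin{proof}
Let $(s_n,R_n)\to(s,R)$. Represent the $R_n$ by complex structures on $R$ that converge smoothly to the given one and agree with it near the punctures. This is possible because smooth Beltrami coefficients supported in a fixed disc span the tangent space of $\T(S)$ at $R$. Let $e_i$ and $e_{i,n}$ be the normalized maps of Theorem \ref{thm:strebel} for $R$ and $R_n$.

Uniformizing the discs $e_i(\D)$ in the structure of $R_n$ gives competitors $e_i\circ F_{i,n}^{-1}$ for the extremal problem on $R_n$. Here the $F_{i,n}$ are quasiconformal self-maps of $(\D,0)$, conformal on a fixed neighbourhood of $0$, whose dilatations tend to $1$. Hence $|F_{i,n}'(0)|\to1$, and
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\sum_iL_i^2\log|e_{i,n}'(0)|\ge\sum_iL_i^2\log|e_i'(0)| .
\end{equation}

The maps $e_{i,n}:\D\setminus\{0\}\to R_n$ do not increase hyperbolic lengths. They therefore take a fixed small disc about $0$ into a fixed neighbourhood of $p_i$, and form a normal family on $\D$. In particular the numbers $|e_{i,n}'(0)|$ are bounded above, and by \eqref{eq:liminf} they are also bounded away from zero. By Hurwitz's theorem, any subsequential limit is a system of univalent maps with disjoint images. By \eqref{eq:liminf} it is a maximizer for $R$. Uniqueness and the normalization of the rotations show that $e_{i,n}\to e_i$, smoothly on compact subsets of $\D$.

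The discs $e_i(\D)$ cover almost all of $R$, and each $\nu_i$ is continuous almost everywhere. So the complex structures defined by $s_n\mu_{R_n}$ converge almost everywhere to the one defined by $s\mu_R$, with uniformly bounded dilatation. Normalized solutions of the Beltrami equation depend continuously on the coefficient under such convergence \cite{AB}. Hence $\Psi_{s_n}(R_n)\to\Psi_s(R)$.
\end{proof}

\begin{thebibliography}{HLMQ25}

\bibitem[AB60]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960).

\bibitem[Ama14]{Ama} M.~Amano, \emph{The asymptotic behavior of Teichm\"uller rays}, arXiv:1402.3622.

\bibitem[BB09]{BB} R.~Benedetti and F.~Bonsante, \emph{Canonical Wick rotations in 3-dimensional gravity}, Mem. Amer. Math. Soc. \textbf{198} (2009), arXiv:math/0508485.

\bibitem[CB88]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

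\bibitem[CDR10]{CDR} Y.-E.~Choi, D.~Dumas and K.~Rafi, \emph{Grafting rays fellow travel Teichm\"uller geodesics}, arXiv:1003.0711.

\bibitem[CF21]{CF} A.~Calderon and J.~Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, arXiv:2102.13124.

\bibitem[DK07]{DK} R.~D\'iaz and I.~Kim, \emph{Asymptotic behavior of grafting rays}, arXiv:0709.0638.

\bibitem[Gup11]{Gup1} S.~Gupta, \emph{Asymptoticity of grafting and Teichm\"uller rays I}, arXiv:1109.5365.

\bibitem[Gup13a]{Gup2} S.~Gupta, \emph{Conformal limits of grafting and Teichm\"uller rays and their asymptoticity}, arXiv:1303.7387.

\bibitem[Gup13b]{Gup3} S.~Gupta, \emph{Meromorphic quadratic differentials with half-plane structures}, arXiv:1301.0332.

\bibitem[GW15]{GW} S.~Gupta and M.~Wolf, \emph{Quadratic differentials, half-plane structures, and harmonic maps to graphs}, arXiv:1505.02939.

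\bibitem[HLMQ25]{HLMQ} G.~Hu, Z.~Lyu, H.~Miyachi and Y.~Qi, \emph{The asymptoticity of pairs of Teichm\"uller rays}, arXiv:2511.00863.

\bibitem[Ker80]{Ker} S.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.

\bibitem[Lev83]{Lev} G.~Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology \textbf{22} (1983), 119--135.

\bibitem[LQ25]{LQ} Z.~Lyu and Y.~Qi, \emph{The asymptoticity of extremal length in Teichm\"uller space}, arXiv:2511.06314.

\bibitem[Mes07]{Mes} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Mon24]{Mon} A.~E.~Monti, \emph{A geometric boundary for the moduli space of grafted surfaces}, arXiv:2411.04921.

\bibitem[Sal26]{Sal} S.~Saleel, \emph{Density of integer grafting on punctured surfaces}, arXiv:2612.37054.

\bibitem[Str76]{Str76} K.~Strebel, \emph{On the existence of extremal Teichm\"uller mappings}, J. Analyse Math. \textbf{30} (1976).

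\bibitem[Str84]{Str84} K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem[Tan97]{Tan} H.~Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. \textbf{47} (1997).

\bibitem[Thu86]{Thu} W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, 1986, arXiv:math/9801039.

\end{thebibliography}

\end{document}
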